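\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Can conformally flat initial data describe the same black holes as superposed Kerr-Schild data at every spin?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformally flat (CF) and superposed Kerr-Schild (SKS) initial data give the same astrophysical results for equal-mass, nonspinning binaries. The agreement is expected to fail at high spin, where known CF data carry spurious radiation that lowers the spin to about $0.93$. We prove that conformal flatness itself imposes no such limit. For every subextremal Kerr black hole we construct exact CF vacuum data with the same angular momentum, and with energy and minimal enclosing area arbitrarily close to the Kerr values. In particular, $J/M_{\rm ADM}^2$ can be arbitrarily close to one. The slices are not maximal: they are finely corrugated in time along the surfaces of constant frame dragging. We combine such holes into widely separated CF binaries of any mass ratio and spin directions. Assuming cosmic censorship and relaxation to Kerr, the spurious energy of each hole and the errors in its relaxed mass and spin are arbitrarily small.
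\end{abstract}

\maketitle

\section{Introduction}

The waveform models used in gravitational-wave astronomy are calibrated against simulations of binary black holes. Each simulation starts from a solution of the Einstein constraints, and most of that solution must be chosen by hand. It is therefore important to know which choices can represent a given binary.

Garcia et al.~\cite{Garcia} evolved conformally flat (CF) and superposed Kerr-Schild (SKS) data for two equal, nonspinning holes. The phases agreed to $10^{-2}$ radians, and the remnant masses and spins to about $10^{-5}$. They left the case of large spin open, and they regarded the bound $\chi\lesssim0.93$ on the relaxed dimensionless spin as intrinsic to the CF scheme. Later comparisons have included spin~\cite{Varma,Ruchlin}, but the highest spins have been reached only with conformally curved data.

There are good reasons for this. Garat and Price~\cite{Garat} and Valiente Kroon~\cite{Kroon} found obstructions to CF slices of Kerr. Bowen-York data~\cite{BY} reach only $J/E^2=0.928$, where $E$ is the ADM energy~\cite{CookYork}. Other extrinsic curvatures raise this to $0.932$~\cite{DLT} and $0.9324$~\cite{Lousto}, and CF thin-sandwich data also level off below one~\cite{Lovelace}. The initial horizon spin can be larger, but in evolutions the hole absorbs the surrounding ``junk'' radiation and its dimensionless spin drops~\cite{Lovelace,Lousto}.

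All of these CF families are also maximally sliced. Is the limit caused by conformal flatness alone? We show that it is not. Once the mean curvature is free, CF data reproduce the mass, spin and area of any Kerr black hole simultaneously, to any accuracy. This extends the agreement between CF and SKS black hole parameters to all subextremal spins and all mass ratios, in the limit of wide separation. Our results are analytic, and we do not compare merger waveforms.

The idea of changing an induced metric by corrugation is due to Nash and Kuiper~\cite{Nash}. Solving the constraints along a foliation by spheres follows Bartnik~\cite{Bartnik93} and R\'acz~\cite{Racz}. Widely separated bodies were glued together, without conformal flatness, in Ref.~\cite{CCI}.

\section{Initial Data}

Vacuum initial data consist of a metric $\gamma$ and an extrinsic curvature $K$ with
\begin{equation}
R_\gamma+(\tr K)^2-|K|^2=0,\qquad \dv K=d\tr K .
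\label{constraints}
\end{equation}

\subsection{Conformally flat initial data}

We call the data CF if $\gamma=\psi^4\delta$ on a domain of Euclidean space. Writing $K=\psi^{-2}\hat A+\frac13\mathsf K\gamma$, with $\hat A$ trace-free, turns Eq.~\eqref{constraints} into the flat-space equations
\begin{equation}
\partial^2\psi=\tfrac1{12}\mathsf K^2\psi^5-\tfrac18|\hat A|^2\psi^{-7},\qquad
\dv\hat A=\tfrac23\psi^6\,d\mathsf K .
\label{CF}
\end{equation}
The usual choice is $\mathsf K=0$. We require this only outside a compact set.

\subsection{Superposed Kerr-Schild initial data}

SKS free data are a weighted superposition of boosted Kerr holes~\cite{Lovelace}. For a single hole the scheme can reproduce a slice of Kerr exactly, with
\begin{equation}
E=M,\qquad J=Ma,\qquad \mathcal A_{\rm Kerr}=8\pi M\big(M+\sqrt{M^2-a^2}\big),
\end{equation}
where $\mathcal A_{\rm Kerr}$ is the horizon area. These are the values that a CF hole must match. We will see in Sec.~\ref{final} that matching all three leaves no energy for junk radiation.

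\section{Comparison of conformally flat and superposed Kerr-Schild initial data}

\subsection{Initial data}

Fix a differentiability class $C^N$, with $N$ as large as desired.

\begin{theorem}
Let $0\le a<M$ and $\varepsilon>0$. There are axisymmetric CF vacuum data of class $C^N$, on the exterior of a topological ball in $\mathbb R^3$, with the following properties.
\begin{enumerate}
\item Outside a compact set, $\mathsf K=0$, $\psi=1+E/(2|x|)+O(|x|^{-2})$ and $K=O(|x|^{-3})$.
\item The inner boundary has negative outward null expansion.
\item $J=Ma$ and $|E-M|<\varepsilon$.
\item The infimum of the areas of surfaces enclosing the boundary is within $\varepsilon$ of $\mathcal A_{\rm Kerr}$.
\end{enumerate}
\end{theorem}

\begin{theorem}
Take two data sets from Theorem 1, with energies $E_1,E_2$ and arbitrarily oriented spins. For every sufficiently large separation $d$ and all sufficiently small momenta $\bm p_1,\bm p_2$, there are asymptotically flat CF vacuum data with two outer trapped boundaries that carry these spins and momenta. As $d\to\infty$ and $\bm p_1,\bm p_2\to0$, the data converge near each hole to the given single-hole data, and $E\to E_1+E_2$.
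\end{theorem}

In Theorem 2, spin and momentum are the usual flux integrals of $\hat A$ over a sphere surrounding the hole in the maximal region. Quasicircular momenta are of order $d^{-1/2}$, so they are allowed.

For $a=0$ the isotropic Schwarzschild slice, cut just behind its throat, proves Theorem 1. For $a>0$ the proof has three parts. Corrugation lets us shorten the distance between the leaves of a foliation at almost no cost in energy (Sec.~\ref{corr}). Kerr has a suitable foliation (Sec.~\ref{kerr}). Its metric can be made conformally flat by shortening alone (Sec.~\ref{flat}).

\subsection{Corrugated slices}
\label{corr}

On $[s_0,\infty)\times S^2$ write $\gamma=\alpha^2ds^2+\sigma$, where $\sigma(s)$ is the metric of the leaves. A dot denotes the $s$ derivative along their orthogonal trajectories. In this subsection $d$, $\dv$, $\nabla^2$ and the Gauss curvature $\mathcal K$ refer to the leaves. Put $\nu=\alpha\,ds$ and $k=\dot\sigma/2\alpha$, and let
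\begin{equation}
K=(\dot\vartheta/\alpha)\,\nu\otimes\nu+\nu\otimes Z+Z\otimes\nu+p,\qquad Z=d\vartheta+\zeta,
\label{K}
\end{equation}
with $\zeta$ and $p$ tangential. With $H=\tr k$ and $\Pi=\tr p$, the constraints read
\begin{align*}
\dot H&=\dot\vartheta\,\Pi+\alpha\big[\mathcal K-\tfrac12(H^2+|k|^2-\Pi^2+|p|^2)-|Z|^2\big]-\nabla^2\alpha,\\
\dot\Pi&=\dot\vartheta H-\alpha\,p\cdot k+\alpha\dv Z+2Z\cdot d\alpha,\\
\dot Z&=d\dot\vartheta-\alpha HZ-\dv(\alpha p)+\alpha\,d\Pi .
\end{align*}
We boost the normal frame by $\vartheta$, setting
\begin{gather*}
A=\alpha\cosh\vartheta,\qquad T=\alpha\sinh\vartheta,\qquad h=\tr k_1,\qquad P=\tr k_0,\\
k=k_1\cosh\vartheta+k_0\sinh\vartheta,\qquad p=k_1\sinh\vartheta+k_0\cosh\vartheta .
\end{gather*}
Combining the first two constraints with coefficients $(\cosh\vartheta,-\sinh\vartheta)$ and $(-\sinh\vartheta,\cosh\vartheta)$ gives the equivalent system
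\begin{align}
\tfrac12\dot\sigma&=Ak_1+Tk_0,\label{e0}\\
\dot h&=A\big[\mathcal K-\tfrac12(h^2-P^2)-|\zeta|^2\big]-\nabla^2A-\frac{|\dot\sigma|^2+4\alpha^2|k_0|^2}{8A}-T\dv\zeta-2\zeta\cdot dT,\label{e1}\\
\dot P&=\nabla^2T-T\big[\mathcal K-\tfrac12(h^2-P^2-|k_0|^2-|k_1|^2)-|\zeta|^2\big]+A(\dv\zeta-k_0\cdot k_1)+2\zeta\cdot dA,\label{e2}\\
\dot\zeta&=-(Ah+TP)\zeta-\dv(Tk_1+Ak_0)+T\,dh+A\,dP.\label{e3}
\end{align}
These are the familiar equations of a moving two-surface (cf.~\cite{Hayward}). They contain no $s$ derivative of $A$ or $T$. Thus $T$, the rate at which the slice advances in time, may change sign rapidly. The outward null expansions are $e^{\pm\vartheta}(h\pm P)$.

From now on all fields are axisymmetric and equatorially symmetric. They are also invariant under $\phi\to-\phi$, except for the $d\phi$ part of $\zeta$. By \emph{reference data} we mean a smooth solution with $T=k_0=0$ and with $\zeta=z$ proportional to $d\phi$. The constraints then reduce to
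\begin{equation}
\dot z+Ahz=0,\qquad R_{A^2ds^2+\sigma}=2|z|^2 .
\label{ref}
\end{equation}
We also require that for large $s$ the metric be $1+O(e^{-s})$ times a Schwarzschild metric with areal radius $e^s$.

\begin{lemma}
Let $(\bar A,\bar\sigma,\bar z)$ be reference data, whose leaves have second fundamental form $\bar k$ and mean curvature $\bar h$, with $\bar h<0$ at $s_0$. Suppose $\bar A^2=\bar\alpha^2+\bar T^2$, where $\bar\alpha>0$ and $\bar T$ are smooth and $\bar T$ has compact support. Then there is a sequence of $C^N$ vacuum data with metrics $e^{2w_n}(\bar\alpha^2ds^2+\bar\sigma)$, maximal outside a compact set and with outer trapped boundary. They have the same $J$ as the reference data, their energies tend to the reference energy, and $w_n\to0$ uniformly.
\end{lemma}

\emph{Proof. Step 1: reduction.} Let $\bar T=0$ for $s\ge s_2-1$, and put $I=[s_0,s_2]$. Choose smoothed square waves $\tau_n(s)$ on $I$. We need $|\tau_n|\le1$, $\tau_n\rightharpoonup0$ weakly, and $\tau_n=\pm1$ outside a set $\mathcal B_n$ whose measure tends to zero. Define $\eta_n$ and $P_n$, vanishing for $s\ge s_2$, by
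\begin{align*}
\dot\eta_n+\bar A\bar h\,\eta_n&=\tau_n\big[\bar T\,d\bar h-\dv(\bar T\bar k)\big],\\
\dot P_n&=\tau_n\big[\nabla^2\bar T-\bar T\big(\bar{\mathcal K}-\tfrac12\bar h^2+\tfrac12|\bar k|^2-|\bar z|^2\big)\big],
\end{align*}
using the metric $\bar\sigma$. Both tend uniformly to zero, with all angular derivatives.

On each leaf let $S=(1+\kappa^2\mathcal D)^{-1}$, where $\mathcal D=-\dv_{\bar\sigma}(\bar A\,d\,\cdot)$. The small constant $\kappa>0$ will be fixed in Step 3, independently of $n$. We seek $(w,h,P)$ with
\begin{equation}
\sigma=e^{2w}\bar\sigma,\quad \alpha=e^w\bar\alpha,\quad T=e^{2Sw-w}\tau_n\bar T,\quad A=\sqrt{\alpha^2+T^2},\quad \zeta=e^{-2w}(\bar z+\eta_n).
\label{ansatz}
\end{equation}
The trace of Eq.~\eqref{e0} is $2\dot w=Ah+TP-\bar A\bar h$. We use it to eliminate $\dot w$ from all other equations.

Equation~\eqref{e3} then prescribes the divergence of the trace-free part of $\Theta=Tk_1+Ak_0$, whose trace is $Th+AP$. On a sphere this divergence is elliptic, injective and conformally covariant, and its cokernel consists of the conformal Killing fields. The axisymmetric ones are $\partial_\phi$ and the axial boost. The source has no $d\phi$ component, by Eq.~\eqref{ref}, and it is equatorially symmetric, so it is orthogonal to both. Hence $\Theta$ is uniquely determined, with the same angular regularity as $h$ and $P$. Since $A^2-T^2>0$, $\Theta$ and Eq.~\eqref{e0} determine $k_0$ and $k_1$.

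The factor $e^{-w}$ in $T$ cancels $\nabla^2w$ in the combination $\nabla^2T-T\mathcal K$. What remains is
\begin{equation}
2\dot w=Ah+TP-\bar A\bar h,\qquad \dot h=-\frac{2\alpha^2}{A}\nabla^2w+F_1,\qquad \dot P=F_2 .
\label{red}
\end{equation}
Fix a large integer $m$, and let $H^m$ be the Sobolev space on $S^2$. The maps $F_1,F_2$ are smooth from $(w,h,P)\in H^{m+1}\times H^m\times H^m$ to $H^m$, uniformly in $n$ and $s\in I$. We impose $e^wh=\bar h$ at $s_0$ and $P=0$ for $s\ge s_2$. For $s\ge s_2-1$ the last equation is linear and homogeneous in $P$. There $P=0$, and the system is the Lichnerowicz equation for $e^{w/2}$.

\emph{Step 2: the approximate solution.} Use the unknown $V=(w,g,Q)$, where $g=e^s(e^wh-\bar h)$ and $Q=P-P_n$, with norm
\[
\|V\|^2=\int_{s_0}^\infty e^{3s/2}\Big(\|w\|_{m+1}^2+\|(\dot w,g,Q,\dot Q)\|_m^2+\|\dot g\|_{m-1}^2\Big)ds .
\]
Write the equations for $\dot w,\dot g,\dot Q$ as $\mathcal N_n(V)=0$, the last being posed on $I$. We measure them in $H^m,H^{m-1},H^m$, respectively, with the same weighted integral.

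The norm controls $w$ in $L^\infty_sH^m$, and $dw,g,Q$ and the variation of $\Theta$ in $L^2_sH^m\cap L^\infty_sH^{m-1}$. The latter space is an algebra, because $\|uv\|_m\le C(\|u\|_m\|v\|_{L^\infty}+\|u\|_{L^\infty}\|v\|_m)$. So the maps $\mathcal N_n$ have uniformly bounded second derivatives near $V=0$.

At $V=0$ the choice of $\eta_n$ gives $\Theta=\tau_n\bar T\bar k+o(1)$. Outside $\mathcal B_n$ we therefore have $A=\bar A$, $k_1=\bar k+o(1)$ and $k_0=o(1)$. By the reference equations and the choice of $P_n$, all residuals are $o(1)$ there. On $\mathcal B_n$ they are bounded, and outside $I$ they vanish. These statements hold with all angular derivatives, so $\mathcal N_n(0)\to0$.

\emph{Step 3: the averaged linearization.} Let $\mathcal L_n=D\mathcal N_n(0)$. Outside $\mathcal B_n$,
\[
\mathcal L_n=\mathcal L+\tau_n\mathcal L'+o(1),
\]
where $\mathcal L$ and $\mathcal L'$ do not depend on $n$, and $\mathcal L'$ contains no $s$ derivatives. The system is invariant under reversing the signs of $T$, $k_0$ and $\eta_n$ together. It follows that $\mathcal L$ does not couple $Q$ to $(w,g)$. Its $Q$ block is an ordinary differential equation in $H^m$ with bounded coefficients and $Q(s_2)=0$, which is uniquely solvable.

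The term $|k_0|^2$ in Eq.~\eqref{e1} has no first variation. The other block is therefore the linearization of the second equation in \eqref{ref}, with
\[
\delta\sigma=2w\bar\sigma,\qquad \delta z=-2w\bar z,\qquad \delta A/\bar A=w+\omega,\qquad \omega=-2(\bar T/\bar A)^2(1-S)w .
\]
The conformal part contributes $-4\nabla_3^2w+8|\bar z|^2w$, where $\nabla_3$ belongs to the reference three-metric. The remaining part contributes $2\bar A^{-1}[(\omega\bar h)^{\displaystyle\cdot}-\nabla^2(\bar A\omega)]+O(\omega)$. The boundary condition is $2\dot w/\bar A=\omega\bar h$. Multiplying by $w$ and integrating thus leaves no boundary term, and gives
\[
\int\Big(4|\nabla_3w|^2+8|\bar z|^2w^2+2\,d\omega\cdot dw+O\big(|\omega|(|w|+|\nabla_3w|)\big)\Big)\,d{\rm vol}.
\]
By the spectral theorem, $1-S$ does not increase $\int\bar A|dw|^2$ on a leaf, and $\|(1-S)w\|_0\le C\kappa\|dw\|_0$. With Hardy's inequality, the integral is at least
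\[
\big[4\big(1-\sup\bar T^2/\bar A^2\big)-C\kappa\big]\int|\nabla_3w|^2\,d{\rm vol}.
\]
Fix $\kappa$ so that the bracket is positive. The block is then injective. It deforms through elliptic problems to the Neumann Laplacian, which is an isomorphism at our decay rate $|x|^{-3/4}$ by the standard weighted theory~\cite{Bartnik86}. So the block has index zero, and $\mathcal L$ is invertible.

\emph{Step 4: uniform invertibility.} For $0\le\lambda\le1$, the equation $[(1-\lambda)\mathcal L+\lambda\mathcal L_n]V=f$ has the form
\[
\dot w=a_1g+a_2Q+B_0w+f_1,\qquad \dot g=-a_3\nabla^2w+B_1V+f_2,\qquad \dot Q=B_2V+f_3 .
\]
On bounded $s$ intervals the following hold uniformly in $n$ and $\lambda$. The $a_i$ are bounded with their angular derivatives, and $a_1,a_3$ have positive lower bounds. The operator $B_0$ is bounded on $H^m$, and $B_1,B_2$ are bounded from $H^{m+1}\times H^m\times H^m$ to $H^m$.

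Differentiate $e^{\Lambda s}\langle w,g\rangle_m$ and integrate with a cutoff equal to one on $I$. Using $g(s_0)=0$ and G\aa rding's inequality on each leaf, we obtain
\[
\int_Ie^{\Lambda s}\big(\|w\|_{m+1}^2+\|g\|_m^2\big)\le C\int_Ie^{\Lambda s}\|Q\|_m^2+C_\Lambda\Big(\|f\|^2+\int_{s_0}^{s_3}\big(\|w\|_m^2+\|g\|_{m-1}^2\big)\Big)
\]
for a finite $s_3$, with $C$ independent of $\Lambda$. Differentiating $e^{\Lambda s}\|Q\|_m^2$ and using $Q(s_2)=0$ gives
\[
\Lambda^2\int_Ie^{\Lambda s}\|Q\|_m^2\le4\int_Ie^{\Lambda s}\|B_2V+f_3\|_m^2 .
\]
For large $\Lambda$ the $Q$ term is absorbed. For $s\ge s_2-1$ the operator is independent of $n$, and the usual elliptic estimate applies. The equations bound the $s$ derivatives, so interpolation yields
\begin{equation}
\|V\|\le C\|f\|+C\|(w,g)\|_{L^2([s_0,s_3]\times S^2)},
\label{apriori}
\end{equation}
after enlarging $s_3$ if necessary.

For large $n$ the last term can be dropped. Otherwise there would be $\lambda_n$ and $V_n$ with $\|V_n\|=1$ and $f_n\to0$. By Arzel\`a-Ascoli, a subsequence converges in $H^{m-2}$, locally uniformly in $s$, to some $V$. Then $\tau_n\mathcal L'V_n\rightharpoonup0$, and the contribution of $\mathcal B_n$ tends to zero. Thus $\mathcal LV=0$ and $V=0$, contradicting Eq.~\eqref{apriori}. The continuity method in $\lambda$ now shows that $\mathcal L_n$ has a uniformly bounded inverse.

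\emph{Step 5: conclusion.} The contraction principle gives exact solutions with $\|V_n\|\to0$. For fixed $n$ the coefficients are smooth, and Eq.~\eqref{red} trades $s$ derivatives for angular ones. The data \eqref{K} are therefore $C^N$ if $m$ is large enough. At $s_0$ we have $h\pm P\to\bar h<0$. Beyond $s_2$ the data are conformal rescalings of the reference data, so $J$ is unchanged. The energies converge, because each is a flux through a fixed sphere plus the integral of the $O(|x|^{-6})$ source in the Lichnerowicz equation. $\square$

\subsection{Surfaces of constant frame dragging}
\label{kerr}

Any of our metrics can be written as
\begin{equation}
X^2\big[U^2ds^2+(d\ell-f\,ds)^2+d\phi^2\big],
\label{form}
\end{equation}
with $\ell=0$ at the equator and $\ell=\pm\infty$ at the poles. The dot is now $\partial_s+f\partial_\ell$. Put
\[
\beta=\partial_\ell f,\qquad b=\beta\cosh^2\ell,\qquad \xi=\tanh\ell .
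\]
Here $\xi$ is the cosine of the polar angle of the uniformized leaf. Smooth axisymmetric functions are thus smooth functions of $\xi\in[-1,1]$.

Choose units with $a=1$, so that $M>1$ and $r\ge r_+>1$. Let $t=\cos^2\theta$ and $y=1-t$. The Boyer-Lindquist slice has metric $\Sigma(dr^2/\Delta+d\theta^2)+X^2d\phi^2$, where
\[
\Sigma=r^2+t,\qquad \Delta=r^2-2Mr+1,\qquad X^2=\Xi\Sigma y,\qquad \Xi=\frac{(r^2+1)^2-y\Delta}{\Sigma^2}.
\]
The frame-dragging frequency is $\Omega=2M/(R^3+R+2M)$, with $R$ defined by
\begin{equation}
R^3+R=r^3+r+t\Delta/r .
\label{R}
\end{equation}
We foliate by $s=\ln R$. The extrinsic curvature is proportional to the symmetric product $d\Omega\,d\phi$, so Kerr solves Eq.~\eqref{ref} in this foliation. Denote its function $U$ by $U_{\rm K}$, and set
\[
v=1.01\,\Delta(R)(1+R^{-2})^2,\qquad c=R/\sqrt v .
\]

\begin{lemma}
For $r\ge r_+$, $b$ is smooth and positive, and the area element of the leaves increases outward. For $r>r_+$ and some constant $0<\delta<1$,
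\begin{equation}
(\beta/c)^{\displaystyle\cdot}+\beta^2/c\le c,\qquad c\,(1+\delta\cosh\ell)<U_{\rm K}.
\label{barrier}
\end{equation}
\end{lemma}

\emph{Proof. Step 1: the trajectories.} Define
\[
D=3r^4+r^2+t(r^2-1),\quad j=\frac{t(r^2-1)}D,\quad i=\frac{t(2r^2-1)}D,\quad n=\frac{4r^2ty}{D^2},\quad q=n\Delta .
\]
A prime denotes $d/dr$ along an orthogonal trajectory. Equation~\eqref{R} gives
\[
t'=\frac{4rty}D,\qquad \frac{\Sigma'}\Sigma=\frac{2r(3r^2+1-2t)}D,\qquad R'=\frac{D(1+q)}{r^2(3R^2+1)} .
\]
The twist potential $Y=\cos\theta\,[(3-t)r^2+1+t]/\Sigma$ has $\partial Y/\partial\cos\theta=yD/\Sigma^2$ and $\partial_rY=-2ry^2\cos\theta/\Sigma^2$. It is therefore constant along trajectories. It follows that $\beta=\dot B/B$, where
\[
B=\frac{d\ell}{dY}=\frac1{X|\nabla Y|}=\frac{\Sigma^2}{y^2D\sqrt{\Xi(1+q)}} .
\]
Thus $L:=B'/B=L_1+L_2+L_3$, with
\[
L_1=\frac{2ry}D(1-2j),\qquad L_2=-\frac{\Xi'}{2\Xi},\qquad L_3=-\frac{q'}{2(1+q)} .
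\]
We use $0\le\Delta\le(r-1)^2$, $0<\Delta'\le2(r-1)$, and the elementary bounds
\begin{equation}
\frac{r^2}D\le\frac14,\quad j\le\frac t{13},\quad i\le\frac14,\quad \frac{r(r-1)}D\le\frac1{23},\quad \frac{(r-1)^2}{3r^4}\le\frac1{48}.
\label{elem}
\end{equation}
The middle three follow from $3r^4-12r^2+13>0$, $(r^2-1)^2\ge0$ and $3r^3-22r+23>0$. In particular, $rt'\le1/4$ and $q\le n(r-1)^2\le4ty/529$.

\emph{Step 2: $L$ is positive and decreasing.} Let
\[
\lambda=4-\frac{rD'}D=\frac{2r^2+2tr^2-4t-4r^2yj}D .
\]
We have $\lambda\ge0$ because $4r^2yj\le t(r^2-1)$. We have $\lambda\le\frac12$ because $D(1-2\lambda)\ge3(r^2-1)(r^2-t)+4t$. Using $j'\le9r/4D$, the derivative of the numerator is at least $4r-\frac12-\frac2{13}r-\frac94r>0$. Hence $r\lambda'\ge-4\lambda\ge-2$. Also $rj'\ge-2j$ and $ri'\ge-2i$.

These bounds give $rL_1'/L_1\le1-\frac72+\frac4{11}<-2$, and so
\[
L_1\ge\frac{22\,ry}{13\,D},\qquad L_1'\le-\frac{44\,y}{13\,D}.
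\]

Next, $\Xi=1+\Xi_1+\Xi_2$ with $\Xi_1=y/\Sigma$ and $\Xi_2=2Mry/\Sigma^2$. They satisfy
\[
r\Xi_1'/\Xi_1=-2+2j,\qquad r\Xi_2'/\Xi_2=-3+4i .
\]
Both decrease, and $r^2(\ln\Xi_1)''\ge2-6j>0$ and $r^2(\ln\Xi_2)''\ge3-12i\ge0$. A sum of log-convex functions is log-convex, so $L_2\ge0$ and $L_2'\le0$.

Finally, $\mu=rn'/n=-6+2\lambda+4r^2(1-2t)/D$ lies in $[-7,-4]$ and obeys $r\mu'\ge-4-2-\frac12$. Thus $r^2n''=(\mu^2-\mu+r\mu')n\ge0$, and $q''\ge2n'\Delta'\ge-28n(r-1)/r$. Consequently
\[
-\frac{4ry}{23D}\le L_3\le\frac{7q}{2r},\qquad L_3'\le\frac{14n(r-1)}r+2L_3^2\le\frac{5y}{2D}.
\]
Adding the three terms gives $L\ge ry/D$ and $L'\le0$.

Since $y\cosh^2\ell$ is smooth and positive, $b>0$, including at the poles. Moreover $X^2=r(R^3+R+2M)\Xi_1$, whence $r(\ln X^2)'\ge D/(r^2+1)^2-1>0$. The area element $X^2B\,dY d\phi$ therefore increases.

\emph{Step 3: comparison of $r$ and $R$.} Equations~\eqref{R} and \eqref{elem} give
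\begin{gather*}
r\le R\le1.021\,r,\qquad R^2-r^2\le\frac{2t\Delta}{3r^2}\le\frac{2t}3,\\
0.99\le1-\frac{(r-1)\max(r-3,0)}{3r^4}\le R'\le\frac{1+q}{1-j}\le\min\Big(1+\frac t{10},\,1.0855\Big).
\end{gather*}
The function $R/(3R^2+1)^2$ decreases, and $\lambda\le2/(3r^2+1)+2j$. Hence
\[
-\frac{rR''}{R'}=\frac{6rRR'}{3R^2+1}-2+\lambda-\frac{rq'}{1+q}\le2\Big(\frac{1+q}{1-j}-1\Big)+2j+7q\le0.34 .
\]
Because $\Sigma\ge R^2$ and $\Delta(R)\ge0$, we have $\Xi_1\le R^{-2}$ and $\Xi_2\le(R^2+1)/R^4\le2$. In this range the bound $rL_2\le(2\Xi_1+3\Xi_2)/2\Xi$ increases with both $\Xi_1$ and $\Xi_2$. Also
\[
r(L_1+L_3)\le\frac{y(2+0.3t)}{3r^2+1}\le\frac2{3R^2+1}\le\frac1{R^2+1}.
\]
Together these give
\[
rL\le\frac{7R^2+5}{2(R^2+1)^2}.
\]

\emph{Step 4: the two inequalities.} With $d\rho=c\,ds=dR/\sqrt v$, the first inequality in \eqref{barrier} says $B_{\rho\rho}\le B$. Since $L'\le0$,
\[
\frac{B_{\rho\rho}}B\le\frac{1.01L}{R'}(R-1)(1+R^{-2})^2+\frac{vL}{R'^2}\Big[L-\frac{2R'}{R(R^2+1)}-\frac{R''}{R'}\Big].
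\]
By Step 3 the bracket is at most $[1.6/(R^2+1)+0.35]/R$. Therefore
\[
\frac{B_{\rho\rho}}B\le1.042\Big[3.5\frac{R-1}{R^3}+2.5\frac{R-1}{R^5}\Big]+1.053\Big[1.225\frac{(R-1)^2}{R^4}+6.475\frac{(R-1)^2}{R^6}\Big].
\]
The maxima of $(R-1)/R^2$, $(R-1)/R^3$ and $(R-1)/R^5$ are $1/4$, $4/27$ and $256/3125$. So the right side is at most $0.754+0.231<1$.

For the second inequality, use $\Xi\le(1+\Xi_1)^2\le(1+R^{-2})^2$ and $\Delta(r)\le\Delta(R)$ to find
\[
\frac{c^2}{U_{\rm K}^2}=\frac{X^2|\nabla R|^2}v=\frac{\Xi y\Delta R'^2}{(1+q)v}\le\frac{y(1+t/10)^2}{1.01}\le\frac1{1.01}.
\]
As $y\cosh^2\ell$ is bounded, a small $\delta$ suffices. $\square$

For large $R$, the same formulas give expansions that are smooth in $(1/R,\xi)$:
\begin{equation}
b=\frac{5+O(R^{-1})}{3R^2},\qquad X\cosh\ell=R+O(R^{-1}),\qquad XU_{\rm K}=\frac{R+O(R^{-1})}{\sqrt{1-2M/R}} .
\label{asym}
\end{equation}

\subsection{Conformal flatness by shortening}
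\label{flat}

Flat space minus an axis is conformal to the product of a hyperbolic plane and a circle. So the metric \eqref{form} is locally conformally flat if $U^2ds^2+(d\ell-f\,ds)^2$ has curvature $-1$, that is, if
\begin{equation}
(\beta/U)^{\displaystyle\cdot}+\beta^2/U+\partial_\ell^2U-U=0 .
\label{hyp}
\end{equation}
The leaves then have geodesic curvature $\beta/U$ in the hyperbolic plane. With $U=u\cosh\ell$, Eq.~\eqref{hyp} becomes
\begin{equation}
(b/u)^{\displaystyle\cdot}+(\beta-3\xi f)\,b/u+u_{\xi\xi}=0 .
\label{par}
\end{equation}
We keep the Kerr functions $X$ and $f$, and solve for $u$.

\begin{lemma}
If $s_0>\ln r_+$ is close enough to $\ln r_+$, Eq.~\eqref{par} has a smooth positive solution on $[s_0,\infty)\times[-1,1]$, even in $\xi$. It satisfies $U<U_{\rm K}$ everywhere and $\beta/U\le\frac12$ at $s_0$. Moreover $u=u_\infty+O(e^{-2s})$ with all derivatives, for a constant $0<u_\infty<1$.
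\end{lemma}

\emph{Proof.} Since $b>0$, the equation is parabolic:
\[
\dot u=\frac{u^2}b\,u_{\xi\xi}+\Big(\frac{\dot b}b+\beta-3\xi f\Big)u .
\]
Take $u=\delta c(s_0)/2$ at $s_0$. This diverges as $s_0\to\ln r_+$, which gives the bound on $\beta/U$. At $\xi=\pm1$ prescribe equal positive values that are compatible with the initial data to all orders, lie below $\delta c$, and equal a constant $u_\infty$ for large $s$. The maximum principle bounds $u$ above and away from zero on finite intervals. Standard theory for uniformly parabolic equations~\cite{Lieberman} then gives a global smooth solution.

The function $1+\delta\cosh\ell$ increases along trajectories, since $f$ has the sign of $\ell$. For $U=c(1+\delta\cosh\ell)$, the first two terms of Eq.~\eqref{hyp} thus sum to at most $c$ by Lemma 2, while the last two sum to $-c$. This is a supersolution, and comparison gives $U<U_{\rm K}$. It also bounds $u$ above for all $s\ge s_0$.

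We next bound $u$ below at large $s$. By Eq.~\eqref{asym}, for large $C$ the function $F=u\exp(2s-Ce^{-s})$ satisfies
\[
\dot F\ge\Gamma e^{-2s}F^2F_{\xi\xi},
\]
where $\Gamma(s,\xi)$ lies between two positive constants. The minimum principle gives $F\ge2F_0$ for some $F_0>0$.

Let $G$ be the $C^2$ function with $G=e^x$ for $x\le0$ and $G''=(1+x)^{-3/2}$ for $x\ge0$. For $x\ge0$ we have $1\le G'\le3$ and $1+x\le G\le3(1+x)$. On $s_*\le s\le s_*+3/\epsilon_2$, consider the moving front
\[
\underline F=F_0+\epsilon_1G(x),\qquad x=e^{2s}\big[\xi-1+\epsilon_2(s-s_*)\big]\le3e^{2s}.
\]
For small $\epsilon_1$ and large $s_*$, it lies below $F$ initially and at $\xi=\pm1$. Since $\dot\xi=O(e^{-2s})$, it is a subsolution provided
\[
2(e^{-2s}x+\epsilon_2)\,G'\le\Gamma\underline F^2G'' .
\]
For $x\le0$ this holds if $2\epsilon_2\le\Gamma F_0^2$. For $x\ge0$ the left side is at most $6(e^{-s}\sqrt{3x}+\epsilon_2)$, and the right side is at least $\Gamma\epsilon_1^2\sqrt{1+x}$. So it holds for a fixed small $\epsilon_2$ and every large $s_*$. At the final time $x\ge e^{2s}$ everywhere. Hence $u\ge\epsilon_1$ for all large $s$.

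In the time variable $\mathsf t=e^{2s}$, the difference $u-u_\infty$ now solves a uniformly parabolic Dirichlet problem with an $O(1/\mathsf t)$ source. Solutions of the homogeneous problem decay exponentially, so $u-u_\infty=O(1/\mathsf t)$. Parabolic H\"older and Schauder estimates give the same bound for its $\xi$ derivatives. Differentiating the equation $k$ times in $\mathsf t$ gives, by induction, the bound $O(\mathsf t^{-k-1})$. $\square$

\subsection{A single black hole}

\emph{Proof of Theorem 1.} We first make the far region spherical. On $[s_1,s_1+1]$, with $s_1$ large, cut off $b/u$ smoothly to zero and call the result $\mathsf k$. Redefine $u$, $b=\mathsf ku$ and $f=\int_0^\xi b\,d\xi$ by solving Eq.~\eqref{par}, which now reads
\[
u_{\xi\xi}+\partial_s\mathsf k+(1-\xi^2)(f\mathsf k_\xi+\mathsf k^2u)-3\xi f\mathsf k=0,\qquad u(\pm1)=u_\infty .
\]
At each $s$ this is a linear problem for $u$, and a small perturbation of $u_{\xi\xi}=0$. Its unique solution is $u_\infty+O(e^{-2s})$. It agrees with the old solution before the cutoff and equals $u_\infty$ after it.

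On the same interval, blend $X\cosh\ell$ and $A=XU_{\rm K}$ into the Schwarzschild values in Eq.~\eqref{asym}. We still have $\alpha:=Xu\cosh\ell<A$. Beyond $s_1+1$ we have $f=0$, so any $u(s)$ solves Eq.~\eqref{par}. Raise $u$ there until $\alpha=A$, in such a way that $\sqrt{A^2-\alpha^2}$ is smooth and compactly supported.

The metric $\alpha^2ds^2+\sigma$ is smooth. Its Cotton tensor vanishes off the axis, and hence everywhere. A complete curve of curvature at most $\frac12$ in the hyperbolic plane is embedded and has distinct endpoints. The developing map therefore embeds the inner leaf in $S^3$, and we can fill that leaf with the ball it bounds on the inner side. The end is conformal to a punctured ball, which we close with a point. The result is a closed, simply connected, locally conformally flat manifold. By Kuiper's theorem~\cite{Kuiper} it is conformal to $S^3$. Stereographic projection from the added point shows that $\alpha^2ds^2+\sigma$ is globally CF on the exterior of a topological ball.

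To obtain reference data, take $A^2ds^2+\sigma$ and extend the Kerr form $z$ by the first equation in \eqref{ref}. This preserves $J=Ma$. The rescaling $(A,\sigma,z)\to(\varphi^2A,\varphi^4\sigma,\varphi^{-4}z)$ also preserves that equation and $J$. It turns the second equation in \eqref{ref} into the Lichnerowicz equation, which we solve with boundary mean curvature $-\epsilon<0$.

Let $s_0\to\ln r_+$, $s_1\to\infty$ and $\epsilon\to0$. The coordinate $\sqrt{s-\ln r_+}$ is regular at the bifurcation sphere, so the boundary converges smoothly to that minimal surface. The metric differs from Kerr by $O(R^{-2})$, and only for $R\ge e^{s_1}$. The limiting problem has the solution $\varphi=1$, with linearization $-8\nabla_3^2+16|z|^2$ and a Neumann condition. This operator is invertible, so the implicit function theorem gives solutions with $\varphi\to1$ uniformly. The error in the scalar curvature is $O(R^{-4})$ on $R\ge e^{s_1}$ and tends to zero in $L^1$. Hence the energies tend to $M$.

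Now apply Lemma 1 with $\bar\alpha=\varphi^2\alpha$. This gives properties 1--3. The area element of $\sigma$ increases outward, by Lemma 2 and Eq.~\eqref{asym}. Projection along the trajectories onto the inner leaf therefore does not increase areas in $\alpha^2ds^2+\sigma$, whatever $\alpha$ is. The area of that leaf tends to $\mathcal A_{\rm Kerr}$, and both conformal factors tend uniformly to one. This gives property 4. $\square$

\subsection{Binaries}

\emph{Proof of Theorem 2.} Place the data $(\psi_a,\hat A_a,\mathsf K_a)$, $a=1,2$, on exterior domains $\Omega_a$ whose centers are a distance $d$ apart. With $\mathbb L$ the conformal Killing operator, set
\[
\psi=1+\sum_a(\psi_a-1+v_a),\qquad \hat A=\sum_a(\hat A_a+\mathbb LW_a),\qquad \mathsf K=\mathsf K_1+\mathsf K_2 .
\]
The unknowns $(v_a,W_a)$ lie in weighted Sobolev spaces on $\Omega_a$ with decay $|x|^{-3/4}$. We impose no inner boundary condition. Let $\theta_1+\theta_2=1$ be a partition of unity that scales with $d$, with $\theta_a=1$ within $d/3$ of hole $a$. Equation~\eqref{CF} holds if, on each $\Omega_a$,
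\[
\partial^2(\psi_a+v_a)=\theta_a\big(\tfrac1{12}\mathsf K^2\psi^5-\tfrac18|\hat A|^2\psi^{-7}\big),\qquad
\dv\mathbb LW_a=\tfrac23(\psi^6-\psi_a^6)\,d\mathsf K_a .
\]
We also require that $\mathbb LW_a$ carry momentum $\bm p_a$ and no angular momentum through a fixed sphere $S_a$ surrounding the support of $\mathsf K_a$. The other hole's tensor is divergence-free inside $S_a$ and contributes no flux.

On the support of $\theta_a$, the distance to the other center is at least a fixed multiple of both $d$ and the distance to center $a$. The cross terms therefore vanish in norm as $d\to\infty$. As $d\to\infty$ and $\bm p_a\to0$, the system thus converges in $C^1$, near $v_a=W_a=0$, to two uncoupled single-hole systems. It suffices to show that each linearization, including the six flux conditions, is onto.

Extend the coefficients into the excised ball. The differential operator is then Fredholm on $\mathbb R^3$, so our range is closed. An element of the cokernel consists of a decaying pair $(\Phi,\Psi)$ that vanishes in the ball, together with a Euclidean Killing field $\Psi_0$ paired with the fluxes. By the divergence theorem, the flux term is absorbed by adding $\pm\Psi_0$ to $\Psi$ outside $S_a$, where $d\mathsf K_a=0$. The resulting pair solves the adjoint system on $\mathbb R^3$, which has the form
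\[
\partial^2\Phi=c_1\Phi+c_2\cdot\Psi,\qquad \partial^2\Psi+\tfrac13\,d\dv\Psi=\dv(c_3\Phi).
\]
Then $\mathcal U=(\Phi,d\Phi,\Psi,\dv\Psi)$ obeys $|\partial^2\mathcal U|\le C(|\mathcal U|+|\partial\mathcal U|)$. By Aronszajn's theorem~\cite{Aronszajn}, a solution of this inequality that vanishes on an open set vanishes everywhere. The decay of the original $\Psi$ then forces $\Psi_0=0$, so the cokernel is trivial.

The implicit function theorem gives solutions with $(v_a,W_a)\to0$. The boundaries remain outer trapped, since this is an open condition. The Hamiltonian sources converge in $L^1$, because $|\mathbb LW_a|^2$ decays at least as $|x|^{-7/2}$. Hence $E\to E_1+E_2$. $\square$

\subsection{Final mass and spin}
\label{final}

The two theorems are unconditional. To draw conclusions about evolutions we use Penrose's argument~\cite{Penrose}, as in Ref.~\cite{DLT}. It assumes weak cosmic censorship and that the spacetime settles to a single Kerr hole.

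Evolve the data of Theorem 1. Axisymmetry conserves $J$. The event horizon encloses the inner boundary, so the area theorem gives a final area of at least $\mathcal A_\varepsilon=\mathcal A_{\rm Kerr}-\varepsilon$. For small $\varepsilon$ this exceeds $8\pi J$, and the Christodoulou mass increases with area in that range. The final mass therefore satisfies
\begin{equation}
\sqrt{\frac{\mathcal A_\varepsilon}{16\pi}+\frac{4\pi J^2}{\mathcal A_\varepsilon}}\le M_f\le E<M+\varepsilon .
\end{equation}
The left side tends to $M$ as $\varepsilon\to0$. Thus $M_f\to M$ and $\chi_f\to a/M$, and the radiated energy $E-M_f$ tends to zero. Table~\ref{tab} compares this with earlier CF families.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
CF data & $J/E^2$ & Relaxed spin\\ \hline
Bowen-York & up to $0.9282$ & up to $0.9309$\\
Conformal Kerr extrinsic curvature & up to $0.9321$ & up to $0.9348$\\
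Best mixture of the two & up to $0.9324$ & up to $0.9352$\\
Corrugated (Theorem 1) & arbitrarily close to $1$ & arbitrarily close to $1$\\ \hline
\end{tabular}
\caption{Spins reached by CF data. The first three rows are numerical results from Ref.~\cite{Lousto}. The relaxed spin in the last row uses the assumptions of this subsection.}
\label{tab}
\end{table}

For a binary, Cauchy stability and finite propagation speed show that each hole follows its isolated evolution on any fixed compact region, once $d$ is large and the momenta are small. Under the same assumptions, each hole therefore relaxes to a mass and spin as close as desired to those targeted by the SKS data.

\section{Conclusion}

CF vacuum data can match the energy, angular momentum and area of every subextremal Kerr black hole to any accuracy. Two such holes can be placed in a wide binary with any mass ratio and spin directions. The limit near $0.93$, and the junk energy responsible for it, are thus not consequences of conformal flatness alone. This is consistent with Refs.~\cite{Garat,Kroon}, which concern exact slices of Kerr.

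The construction is an existence proof. It does not say how many corrugations, or how large a separation, a given accuracy requires. The rapidly varying mean curvature would also be expensive to resolve. Whether a few corrugations already pass $0.93$, and how closely the resulting waveforms follow SKS waveforms through merger, are questions for numerical work.

\end{document}
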